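\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\ascr}{\mathscr{A}}
\newcommand*{\mscr}{\mathscr{M}}
\newcommand*{\rbb}{\mathbb{R}}
\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\is}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Subnormal elements of stably finite $C^*$-algebras]
{Subnormal elements of simple stably finite \\ unital $C^*$-algebras are normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent account \cite{QT} of the quasitrace problem records the following question: \textit{Can a simple stably finite $C^*$-algebra contain a hyponormal element which is not normal?} We show that for unital algebras the answer is negative if ``hyponormal'' is replaced by ``subnormal''. More generally, every $2$-hyponormal element of a simple stably finite unital $C^*$-algebra, or of a finite $AW^*$-algebra, is normal. Neither exactness nor the existence of a trace is assumed. For elements that are merely hyponormal, we prove normality only when the modulus has a singular distribution.
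\end{abstract}

\maketitle

\section{Introduction}
Let $\ascr$ be a unital $C^*$-algebra and $k$ be a positive integer. An element $T\in\ascr$ is called \emph{$k$-hyponormal} if
\begin{equation}\label{bram}
[T^{*j}T^i]_{i,j=0}^k\Ge 0 \quad\text{in } M_{k+1}(\ascr).
\end{equation}
For $k=1$ this says that $T$ is \emph{hyponormal}, that is, $T^*T\Ge TT^*$. We call $T$ \emph{subnormal} if \eqref{bram} holds for all $k$. By the Halmos--Bram theorem \cite{Hal50,Bram55}, this happens exactly when $T$ has a normal extension in a faithful representation of $\ascr$ (cf.\ \cite{BD77}). Already for weighted shifts, $2$-hyponormality lies strictly between hyponormality and subnormality (see \cite{Cur90}). The algebra $\ascr$ is \emph{stably finite} if every isometry in every $M_n(\ascr)$ is unitary.

If $\ascr$ has a faithful trace, then its hyponormal elements are normal, because $T^*T-TT^*$ is positive and has trace zero. A simple stably finite unital $C^*$-algebra always has a faithful \emph{quasitrace} $\tau$ (see \cite{Cun78,Han81,BH82}). One still has $\tau(T^*T)=\tau(TT^*)$, but $\tau$ is only required to be additive on commuting elements, so this says nothing directly about $T^*T-TT^*$. Haagerup \cite{Haa14} proved that quasitraces on exact $C^*$-algebras are traces. Whether this is so in general was a problem going back to Kaplansky \cite{Kap51}. It has recently been solved in the negative by OpenAI (see \cite{QT}), and so the trace argument is really unavailable. The following question is recorded as open in \cite[Section~6]{QT}.\footnote{The term ``$n$-hyponormal'' is used in \cite{QT} for certain sets of $n$ elements. That notion is different from \eqref{bram}.}

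\begin{prob}\label{prob}
Can a simple stably finite $C^*$-algebra contain a hyponormal element which is not normal\/{\em ?}
\end{prob}

In the unital case, such an element $T$ cannot generate an exact $C^*$-algebra, by Haagerup's theorem. Nor can $T^*T$ commute with $TT^*$, which rules out quasinormal elements. We know of no earlier result that rules out subnormal elements. Our main theorem does so, and it needs only the second of the conditions \eqref{bram} (see Theorem~\ref{general} for a variant).

\begin{theorem}\label{main}
Let $T$ be a $2$-hyponormal element of a unital $C^*$-algebra $\ascr$. Then
\[
\tau(T^*T-TT^*)=0
\]
for every quasitrace $\tau$ on $\ascr$. Moreover, $T$ is normal in each of the following cases{\em :}
\begin{enumerate}
\item[(i)] $\ascr$ is simple and stably finite,
\item[(ii)] $\ascr$ has a faithful quasitrace,
\item[(iii)] $\ascr$ is a finite $AW^*$-algebra.
\end{enumerate}
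\end{theorem}

Isometries are subnormal, and matrix algebras over a simple stably finite algebra are again simple and stably finite. Hence we obtain the following characterization.

\begin{cor}
For a simple unital $C^*$-algebra $\ascr$, the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $\ascr$ is stably finite,
\item[(ii)] for every $n$, all subnormal elements of $M_n(\ascr)$ are normal,
\item[(iii)] for every $n$, all $2$-hyponormal elements of $M_n(\ascr)$ are normal.
\end{enumerate}
\end{cor}

We stress that Problem~\ref{prob} itself, which is the case $k=1$, is not decided here. What we can prove in that case is Theorem~\ref{singular}.

The proof of Theorem~\ref{main} is given in Section~\ref{Sec.3}. It replaces traces by a count of dimensions and has two parts. The first treats the sequences $\{\|T^ih\|^2\}$ as truncated moment sequences, in the tradition of Embry \cite{Emb73} and Lambert \cite{Lam76}. With $a=T^*T$ and $c=T^{*2}T^2-a^2\Ge0$, it shows that adding $c$ to $(a-\alpha)(a-\beta)$ does not reduce the number of negative directions. The subspaces used there are finite-time analogues of the spectral subspaces of Haagerup and Schultz \cite{HS09}. The second part shows that this forces $c=0$. It combines a form of the Birman--Schwinger principle \cite{Bir61,Sch61} with a telescoping sum of resolvents. The same argument yields a criterion for equality in Kadison's inequality in terms of a quasitrace (see Theorem~\ref{kadison}).

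\section{Preliminaries}
By a \emph{quasitrace} on a unital $C^*$-algebra $\ascr$ we mean a normalized $2$-quasitrace. This is a function $\tau\colon\ascr\to\cbb$ with $\tau(1)=1$ such that
\begin{itemize}
\item $\tau(x^*x)=\tau(xx^*)\Ge0$ for all $x\in \ascr$,
\item $\tau$ is linear on commutative $C^*$-subalgebras,
\item $\tau(x+\mathrm{i}y)=\tau(x)+\mathrm{i}\tau(y)$ for all selfadjoint $x,y\in\ascr$,
\item $\tau$ extends from the upper left corner of $M_2(\ascr)$ to a function on $M_2(\ascr)$ with the three preceding properties.
\end{itemize}
It is \emph{faithful} if $\tau(x^*x)>0$ whenever $x\neq0$. The following facts reduce our problem to $AW^*$-algebras.

\begin{theorem}[\cite{Cun78,Han81,BH82}; see also \cite{Haa14}]\label{BH}
Let $\ascr$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(i)] If $\ascr$ is stably finite, then it has a quasitrace.
\item[(ii)] If $\tau$ is a quasitrace on $\ascr$, then there are a finite $AW^*$-algebra $\mscr$, a faithful quasitrace $\bar\tau$ on $\mscr$ and a unital $*$-homomorphism $\pi\colon\ascr\to\mscr$ such that $\tau=\bar\tau\circ\pi$.
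\end{enumerate}
\end{theorem}

Note that $\pi$ is injective if $\tau$ is faithful or $\ascr$ is simple.

From now on, $\mscr$ is a finite $AW^*$-algebra. We use the following standard facts (see \cite{Kap51,Ber72}).
\begin{itemize}
\item The projections of $\mscr$ form a lattice, and $p\vee q-p$ is equivalent to $q-p\wedge q$.
\item Every $x\in\mscr$ has a left and a right support projection, and these are equivalent.
\item Every $x\in\mscr$ can be written as $x=u|x|$ with $u\in\mscr$ unitary.
\end{itemize}
We represent $\mscr$ faithfully and unitally on a Hilbert space $\hh$. The lattice operations of $\mscr$ need not agree with the spatial ones, and we shall only use the inclusion $(p\wedge q)\hh\subset p\hh\cap q\hh$.

A \emph{dimension} on $\mscr$ is a function $d$ from the projections of $\mscr$ to $[0,1]$ which is additive on orthogonal pairs, is constant on equivalence classes and satisfies $d(1)=1$. Every quasitrace restricts to a dimension. Composing Kaplansky's centre-valued dimension function \cite[Chapter~6]{Ber72} with characters of the centre, we see that
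\begin{equation}\label{separ}
\text{a projection on which all dimensions vanish is zero.}
\end{equation}
Fix a dimension $d$. Then
\begin{equation}\label{parall}
d(p\vee q)+d(p\wedge q)=d(p)+d(q)
\end{equation}
for all projections $p,q\in\mscr$. In particular, $d(p\wedge q)\Ge d(p)+d(q)-1$.

For a selfadjoint $y\in\mscr$ and $t\in\rbb$, let $e_y(t)$ be the support projection of $(t-y)_+$, and set
\[
F_y(t)=d(e_y(t)).
\]
The projections $e_y(t)$ commute with $y$ and increase with $t$. Moreover, $y\Le t$ on $e_y(t)\hh$ and $y\Ge t$ on $(1-e_y(t))\hh$. If $d$ is the restriction of a quasitrace $\tau$, then approximation by step functions of $y$ gives
\begin{equation}\label{distr}
\tau(f(y))=\int_{\rbb} f\,\mathrm{d}F_y,\quad f\in C(\rbb).
\end{equation}

\begin{lemma}\label{count}
The following statements hold.
\begin{enumerate}
\item[(i)] Given $x_1,\ldots,x_m\in\mscr$ and projections $p_1,\ldots,p_m\in\mscr$, there is a projection $w\in\mscr$ such that $p_ix_iw=0$ for all $i$ and $d(w)\Ge1-\sum_id(p_i)$.
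\item[(ii)] If $y\in\mscr$ is selfadjoint, $w\in\mscr$ is a projection, $wyw\Le sw$ and $s<t$, then $d(w)\Le F_y(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right support $r_i$ of $p_ix_i$ is equivalent to the left support, which is dominated by $p_i$. Take $w=1-(r_1\vee\cdots\vee r_m)$ and use \eqref{parall}.

(ii) We have $w\hh\cap(1-e_y(t))\hh=\{0\}$, so $w\wedge(1-e_y(t))=0$. Now apply \eqref{parall}.
\end{proof}

Applying (ii) to $w=e_{y'}(s)$, we get
\begin{equation}\label{minmax}
F_{y'}(s)\Le F_y(t)\quad\text{whenever } y\Le y' \text{ and } s<t.
\end{equation}

Finally, we recall two properties of $2$-hyponormality. Taking the Schur complement of the entry $1$ in \eqref{bram}, we see that $T$ is $2$-hyponormal if and only if
\[
[T^{*j}T^i-T^iT^{*j}]_{i,j=1}^2\Ge0.
\]
Replacing $T$ by $T+\lambda$, where $\lambda\in\cbb$, multiplies this matrix on the left by $\big[\begin{smallmatrix}1&0\\2\lambda&1\end{smallmatrix}\big]$ and on the right by the adjoint of that matrix. Thus $2$-hyponormality is invariant under translation. Secondly, multiplying \eqref{bram} on the right by $\mathrm{diag}(1,T,T^2)$ and on the left by its adjoint, we find that a $2$-hyponormal element satisfies Embry's condition
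\begin{equation}\label{embry}
[T^{*(i+j)}T^{i+j}]_{i,j=0}^2\Ge0.
\end{equation}

\section{\label{Sec.3}Proof of the main theorem}
Throughout this section, $d$ is a fixed dimension on $\mscr$. We begin with the part of the argument that concerns moments.

\begin{lemma}\label{orbit}
Let $T\in\mscr$ be an invertible element satisfying \eqref{embry}. Set $a=T^*T$ and $c=T^{*2}T^2-a^2$. Then $c\Ge0$. Moreover, whenever $0<\alpha<\beta$ and $\varepsilon>0$, there is a projection $w\in\mscr$ such that
\begin{equation}\label{hyp}
d(w)\Ge F_a(\beta)-F_a(\alpha),\qquad
w\big((a-\alpha)(a-\beta)+c\big)w\Le\varepsilon w.
\end{equation}
\end{lemma}

\begin{proof}
The element $c$ is the Schur complement in the upper left $2\times2$ corner of \eqref{embry}, so $c\Ge0$.

Let $n$ be a positive integer. By Lemma~\ref{count}(i), there is a projection $w$ with $d(w)\Ge F_a(\beta)-F_a(\alpha)$ such that
\begin{equation}\label{ends}
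(1-e_a(\beta))T^{n+1}w=0,\qquad e_a(\alpha)T^{-n}w=0.
\end{equation}
Fix a unit vector $h\in w\hh$ and put $m_i=\|T^ih\|^2$ for $i\in\zbb$. Let $\varLambda$ be the linear functional on real Laurent polynomials given by $\varLambda(x^i)=m_i$. Applying \eqref{embry} to scalar multiples of $T^ih$, we obtain
\begin{equation}\label{hankel}
\varLambda(x^iP^2)\Ge0,\quad i\in\zbb,\ P\in\rbb[x],\ \deg P\Le2.
\end{equation}
In particular, $m_{i+1}^2\Le m_im_{i+2}$, so the ratios
\[
\frac{m_{i+1}}{m_i}=\frac{\is{aT^ih}{T^ih}}{\|T^ih\|^2}
\]
are nondecreasing. Together with \eqref{ends}, this gives
\begin{equation}\label{ratio}
\alpha m_i\Le m_{i+1}\Le\beta m_i,\quad -n\Le i\Le n+1.
\end{equation}

Consider the sequences
\[
\varphi_i=\beta^{-i}\varLambda\big(x^i(x-\alpha)^2\big),\qquad
\psi_i=\alpha^{-i}\varLambda\big(x^i(x-\beta)^2\big),\qquad i\in\zbb.
\]
Their second differences are positive multiples of $\varLambda(x^i(x-\alpha)^2(x-\beta)^2)$. So, by \eqref{hankel}, both sequences are nonnegative and convex. By \eqref{ratio},
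\begin{align*}
\varphi_n&=\beta^{-n}(m_{n+2}-2\alpha m_{n+1}+\alpha^2m_n)\Le\beta^{2-n}m_n\Le\beta^2,\\
\psi_{-n}&=\alpha^{n}(m_{2-n}-2\beta m_{1-n}+\beta^2m_{-n})\Le\alpha^n\beta^2m_{-n}\Le\beta^2.
\end{align*}
Convexity therefore yields
\[
\varphi_1-\varphi_0\Le\frac{\varphi_n-\varphi_0}{n}\Le\frac{\beta^2}{n},\qquad
\psi_0-\psi_1\Le\frac{\psi_{-n}-\psi_0}{n}\Le\frac{\beta^2}{n}.
\]
Since $(x-\beta)(x-\alpha)^2-(x-\alpha)(x-\beta)^2=(\beta-\alpha)(x-\alpha)(x-\beta)$, we get
\[
(\beta-\alpha)\,\varLambda\big((x-\alpha)(x-\beta)\big)
=\beta(\varphi_1-\varphi_0)+\alpha(\psi_0-\psi_1)\Le\frac{2\beta^3}{n}.
\]
On the other hand,
\[
\varLambda\big((x-\alpha)(x-\beta)\big)=\big\langle\big((a-\alpha)(a-\beta)+c\big)h,h\big\rangle.
\]
Hence \eqref{hyp} holds as soon as $n\Ge2\beta^3/(\varepsilon(\beta-\alpha))$.
\end{proof}

The next lemma is the form of the Birman--Schwinger principle that we need.

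\begin{lemma}\label{inertia}
Let $X\in\mscr$ be selfadjoint and invertible, let $b\in\mscr$ be positive, and set $G=bX^{-1}b$. Suppose that $w(X+b^2)w\Le-\delta w$ for a projection $w\in\mscr$ and some $\delta>0$. Then
\[
d(w)+F_G(-1)\Le F_X(0).
\]
\end{lemma}

\begin{proof}
Put $q=e_X(0)$ and $g=e_G(-1)$. Since $Gg\Le-g$, the element $Gg$ has an inverse $S$ in $g\mscr g$, and $-g\Le S\Le0$. Set
\[
Y=X-bSb,\qquad V=X^{-1}bg.
\]
Then $X\Le Y\Le X+b^2$ and $YV=bg-bSGg=0$. Also $bV=Gg$, so $V$ is bounded below on $g\hh$.

Take $h\in w\hh$ and $\xi\in g\hh$, and put $v=h+V\xi$. With $\gamma=\|X^{-1}\|^{-1}$, we have
\[
\gamma\|(1-q)v\|^2-\|X\|\,\|qv\|^2\Le\is{Xv}{v}\Le\is{Yv}{v}=\is{Yh}{h}\Le-\delta\|h\|^2.
\]
Thus $\|h\|$ and $\|v\|$ are at most a constant multiple of $\|qv\|$, and hence so are $\|V\xi\|$ and $\|\xi\|$. This means that $x_1=qw$ is bounded below on $w\hh$, that $x_2=qV$ is bounded below on $g\hh$, and that $x_1\hh\cap x_2\hh=\{0\}$.

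Taking inverses in $w\mscr w$ and $g\mscr g$ respectively, form the partial isometries $x_i(x_i^*x_i)^{-1/2}\in\mscr$. Their initial projections are $w$ and $g$. Their final projections $l_1,l_2$ satisfy $l_i\hh=x_i\hh$, so $l_1,l_2\Le q$ and $l_1\wedge l_2=0$. By \eqref{parall},
\[
d(w)+d(g)=d(l_1\vee l_2)\Le d(q). \qedhere
\]
\end{proof}

If $d$ extended to a trace, the following proposition would be elementary. The point is that its proof uses dimensions only.

\begin{prop}\label{core}
Let $a\in\mscr$ be selfadjoint, let $c\in\mscr$ be positive, and let $U$ be an open interval containing the spectrum of $a$. Suppose that for all $\alpha<\beta$ in $U$ and all $\varepsilon>0$ there is a projection $w\in\mscr$ satisfying \eqref{hyp}. Then $F_c(t)=1$ for every $t>0$.
\end{prop}

\begin{proof}
Put $b=c^{1/2}$. We divide the proof into three steps.

\textsc{Step 1.} \emph{A grid.} This step does not use \eqref{hyp}. The function $F_a$ has at most countably many discontinuities. So we can choose an interval $[t_0,t_0+\lambda]\subset U$, containing the spectrum of $a$ in its interior, such that $F_a$ is continuous at $t_0+\rho\lambda$ for every rational $\rho$. Given positive integers $L$ and $N$, set
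\[
n=NL,\qquad \ell=\lambda/n,\qquad t_j=t_0+j\ell\quad(0\Le j\Le n).
\]
For $0<\theta<\ell/2$, define
\[
q_j=e_a(t_j-\theta)-e_a(t_{j-1}+\theta),\qquad z=1-\sum_{j=1}^nq_j,\qquad
a_\theta=a(1-z)+(t_n+1)z.
\]
The projections $q_1,\ldots,q_n,z$ are mutually orthogonal and commute with $a$. By the choice of the grid,
\begin{equation}\label{small}
d(z)\to0\quad\text{as }\theta\to0,\text{ for fixed $L$ and $N$.}
\end{equation}
All the elements $a_\theta-t_j$ are invertible. Put
\[
R_j=b(a_\theta-t_j)^{-1}b,\qquad
X_j=(a_\theta-t_{j-1})(a_\theta-t_j),\qquad G_j=bX_j^{-1}b.
\]
Then $e_{X_j}(0)=q_j$, and the resolvent identity gives
\begin{equation}\label{resolv}
\ell\, G_j=R_j-R_{j-1},\quad 1\Le j\Le n.
\end{equation}

Group the $q_j$ into $N$ blocks of length $L$ by setting
\[
p_k=\sum_{i=1}^Lq_{(k-1)L+i},\quad 1\Le k\Le N.
\]
By the pigeonhole principle, there is $r\in\{1,\ldots,L\}$ such that, with $j(k)=(k-1)L+r$, the projection $s=z+\sum_{k}q_{j(k)}$ satisfies
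\begin{equation}\label{sdim}
d(s)\Le d(z)+1/L.
\end{equation}
The element $X_{j(k)}^{-1}$ commutes with all $q_j$. It is positive on $(1-q_{j(k)})\hh$, and it is at least $(L\ell)^{-2}$ on $(p_k-q_{j(k)})\hh$. Consequently, if $h\in\hh$ and $sbh=0$, then
\begin{equation}\label{block}
\is{ch}{h}=\sum_{k=1}^N\|p_kbh\|^2
\quad\text{and}\quad
\|p_kbh\|^2\Le(L\ell)^2\is{G_{j(k)}h}{h}\ \text{ for all }k.
\end{equation}

\textsc{Step 2.} \emph{Each $G_j+1$ is positive off a small projection.} Fix $j$ and apply the hypothesis with
\[
\alpha=t_{j-1}+\theta,\qquad\beta=t_j-\theta,\qquad\varepsilon=\theta(\ell-\theta)/2.
\]
We get a projection $w$ with $d(w)\Ge d(q_j)$ which satisfies the second inequality in \eqref{hyp}. Observe that
\[
(a-\alpha)(a-\beta)=(a-t_{j-1})(a-t_j)+2\varepsilon,
\]
and that $a$ and $a_\theta$ agree on the reducing subspace $(1-z)\hh$. Hence the projection $w'=w\wedge(1-z)$ satisfies
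\[
w'(X_j+c)w'\Le-\varepsilon w',\qquad d(w')\Ge d(q_j)-d(z).
\]
By Lemma~\ref{inertia}, the projection $g_j=e_{G_j}(-1)$ satisfies $d(g_j)\Le d(z)$. By its definition, $G_j+1$ is positive on $(1-g_j)\hh$.

\textsc{Step 3.} \emph{Summation.} We have $(a_\theta-t_0)^{-1}\Ge0$ and $(a_\theta-t_n)^{-1}\Le1$. So \eqref{resolv} gives
\begin{equation}\label{telescope}
\ell\sum_{j=1}^n(G_j+1)=R_n-R_0+\lambda\Le\|c\|+\lambda.
\end{equation}
By Lemma~\ref{count}(i), \eqref{sdim} and Step~2, there is a projection $f$ such that $sbf=0$, $g_jf=0$ for all $j$, and
\[
d(f)\Ge1-1/L-(n+1)d(z).
\]
For $h\in f\hh$, all the numbers $\is{(G_j+1)h}{h}$ are nonnegative. Therefore \eqref{block} and \eqref{telescope} imply that
\[
\is{ch}{h}\Le(L\ell)^2\sum_{j=1}^n\is{(G_j+1)h}{h}
\Le\frac{L\lambda(\|c\|+\lambda)}{N}\,\|h\|^2.
\]
Given $t>0$ and $L$, choose $N$ so large that the constant on the right is less than $t$. Then $F_c(t)\Ge d(f)$ by Lemma~\ref{count}(ii). Letting $\theta\to0$ and using \eqref{small}, we obtain $F_c(t)\Ge1-1/L$. Since $L$ is arbitrary, the proof is complete.
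\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first treat the case (iii). Let $T\in\mscr$ be $2$-hyponormal. After a translation, we may assume that $T$ is invertible. Then $T$ satisfies the assumptions of Lemma~\ref{orbit}. By that lemma and Proposition~\ref{core} with $U=(0,\infty)$, every dimension vanishes on $1-e_c(t)$ for every $t>0$, where
\[
c=T^{*2}T^2-(T^*T)^2=T^*(T^*T-TT^*)T\Ge0.
\]
By \eqref{separ}, $e_c(t)=1$ for every $t>0$, and so $c=0$. As $T$ is invertible, it is normal.

Now let $\ascr$ be arbitrary, let $\tau$ be a quasitrace on $\ascr$, and let $\pi$ and $\bar\tau$ be as in Theorem~\ref{BH}(ii). The element $\pi(T)$ is $2$-hyponormal, hence normal by the previous paragraph. Thus $\pi(T^*T-TT^*)=0$, which gives $\tau(T^*T-TT^*)=0$. This proves the first assertion and the case (ii). In the case (i), a quasitrace exists by Theorem~\ref{BH}(i), and the corresponding $\pi$ is injective because $\ascr$ is simple. So $T$ is normal in this case too.
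\end{proof}

\section{A generalization and related matter}
After the translation, the proof above used only the condition \eqref{embry}, which involves nothing but the elements $T^{*i}T^i$ with $i\Le4$. So it also establishes the following result, in which hyponormality is not assumed.

\begin{theorem}\label{general}
Let $\ascr$ be as in one of the cases {\em (i)--(iii)} of Theorem~{\em \ref{main}}. Then every invertible $T\in\ascr$ satisfying \eqref{embry} is normal.
\end{theorem}

Proposition~\ref{core} can also be read as a monotonicity property of quasitraces. If $\varPhi$ is a unital positive map and $x$ is selfadjoint, then $\varPhi(x)^2\Le\varPhi(x^2)$ by Kadison's inequality \cite{Kad52}. A faithful trace detects equality here by linearity. A faithful quasitrace detects it as well, provided that all translates of $x$ are tested.

\begin{theorem}\label{kadison}
Let $\tau$ be a faithful quasitrace on a unital $C^*$-algebra $\ascr$. Suppose that $a\in\ascr$ is selfadjoint, $c\in\ascr$ is positive and
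\begin{equation}\label{eqtau}
\tau\big((a-r)^2+c\big)=\tau\big((a-r)^2\big),\quad r\in\rbb.
\end{equation}
Then $c=0$. In particular, if $\varPhi$ is a unital positive map from a unital $C^*$-algebra into $\ascr$ and $x$ is selfadjoint, then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $\varPhi(x^2)=\varPhi(x)^2$,
\item[(ii)] $\tau(\varPhi((x-r)^2))=\tau((\varPhi(x)-r)^2)$ for all $r\in\rbb$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{BH}(ii), we may assume that $\ascr=\mscr$. Let $d$ be the restriction of $\tau$ to the projections. Fix $\alpha<\beta$ and $\varepsilon>0$, and put
\[
r=(\alpha+\beta)/2,\qquad\rho=(\beta-\alpha)/2,\qquad y=(a-r)^2.
\]
By \eqref{minmax}, $F_{y+c}\Le F_y$ almost everywhere. By \eqref{distr} and \eqref{eqtau}, the functions $1-F_{y+c}$ and $1-F_y$ have the same integral over $(0,\infty)$. So they agree almost everywhere on $(0,\infty)$.

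Choose $s\in(\rho^2,\rho^2+\varepsilon)$ with $F_{y+c}(s)=F_y(s)$, and set $w=e_{y+c}(s)$. Since $(a-\alpha)(a-\beta)=y-\rho^2$, the second inequality in \eqref{hyp} holds. Since $y\Le\rho^2$ on the range of $e_a(\beta)-e_a(\alpha)$, Lemma~\ref{count}(ii) gives the first one. Proposition~\ref{core} and the faithfulness of $\tau$ now yield $c=0$.

For the last assertion, take $a=\varPhi(x)$ and $c=\varPhi(x^2)-\varPhi(x)^2$.
\end{proof}

We now return to Problem~\ref{prob}. The \emph{distribution} of a selfadjoint $y\in\ascr$ with respect to a quasitrace $\tau$ is the probability measure $\nu$ on $\rbb$ such that $\tau(f(y))=\int f\,\mathrm{d}\nu$ for all $f\in C(\rbb)$. The next result is in the spirit of Putnam's theorems on absolute continuity \cite{Put67}.

\begin{theorem}\label{singular}
Let $\tau$ be a faithful quasitrace on a unital $C^*$-algebra $\ascr$, and let $T\in\ascr$ be hyponormal. If the distribution $\nu$ of $T^*T$ is singular with respect to the Lebesgue measure, then $T$ is normal.
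\end{theorem}

\begin{proof}
As before, assume that $\ascr=\mscr$ and that $d$ is the restriction of $\tau$. Put
\[
a=\tfrac12(T^*T+TT^*),\qquad c=\tfrac12(T^*T-TT^*).
\]
The elements $a+c$ and $a-c$ are unitarily equivalent, and $a-c\Le a\Le a+c$. By \eqref{minmax}, the functions $F_{a-c}$, $F_a$ and $F_{a+c}$ have the same one-sided limits at every point. In particular, $\nu=\mathrm{d}F_a$.

We use the notation of Step~1 of the proof of Proposition~\ref{core}. For $0\Le j\Le n$, apply Lemma~\ref{inertia} to each of the pairs
\begin{align*}
X&=a_\theta-t_j,& w&=e_{a+c}(t_j-\theta)\wedge(1-z),\\
X&=t_j-a_\theta,& w&=(1-e_{a-c}(t_j+\theta))\wedge(1-z).
\end{align*}
In both cases $w(X+c)w\Le-\theta w$. As $\theta\to0$, the numbers $d(w)$ and $F_X(0)$ have a common limit, namely $F_a(t_j)$ in the first case and $1-F_a(t_j)$ in the second. Hence $F_{R_j}(-1)\to0$ and $F_{-R_j}(-1)\to0$. It follows that there are projections $f_\theta$ with $d(f_\theta)\to1$ such that
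\[
|\is{R_jh}{h}|\Le\|h\|^2,\quad h\in f_\theta\hh,\ 0\Le j\Le n.
\]
By \eqref{resolv}, $\is{G_jh}{h}\Le2\|h\|^2/\ell$ for such $h$.

Given $L$, choose a compact set $K$ of Lebesgue measure zero with $\nu(K)\Ge1-1/L$. Let $J$ be the set of those $k$ for which $[t_{(k-1)L},t_{kL}]$ meets $K$. The total length $|J|L\ell$ of these intervals tends to $0$ as $N\to\infty$, and $\sum_{k\notin J}d(p_k)\Le1/L$. By Lemma~\ref{count}(i) and \eqref{sdim}, there is a projection $f\Le f_\theta$ such that $sbf=0$, $p_kbf=0$ for $k\notin J$, and
\[
d(f)\Ge d(f_\theta)-d(z)-2/L.
\]
By \eqref{block},
\[
\is{ch}{h}=\sum_{k\in J}\|p_kbh\|^2\Le2L\,(|J|L\ell)\,\|h\|^2,\quad h\in f\hh.
\]
Given $t>0$, choose $N$ so large that $2L(|J|L\ell)<t$, and let $\theta\to0$. Lemma~\ref{count}(ii) gives $F_c(t)\Ge1-2/L$. As $L$ and $t$ are arbitrary and $\tau$ is faithful, $c=0$.
\end{proof}

We close by noting that simplicity cannot be omitted from Theorem~\ref{main}(i).

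\begin{ex}
Let $\mathscr{T}$ be the $C^*$-algebra generated by the unilateral shift $S$, and let
\[
\ascr=\{f\in C([0,1],\mathscr{T})\colon f(0)\in\cbb1\}.
\]
If $v\in M_n(\ascr)$ is an isometry, then $t\mapsto1-v(t)v(t)^*$ is a continuous path of projections which vanishes at $t=0$, and hence everywhere. So $\ascr$ is stably finite. The element $T\in\ascr$ given by $T(t)=tS$ is subnormal but not normal.
\end{ex}

\end{document}
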